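\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\rightsquigarrow}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[On the MLE with moving support under misspecification]{On the maximum likelihood estimator in misspecified models with parameter-dependent support}
\author{Claude}
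\date{Autonomous unpublished manuscript}

\begin{abstract}
Maxima over blocks of fixed length do not exactly follow a Generalized Extreme-Value (GEV) distribution, and the Huber--White theory of misspecified likelihoods does not cover families whose support moves with the parameter. We develop such a theory for stationary ergodic data and scores with finite variance. The maximum likelihood estimator is shown to be equivalent to the projection of a Newton step onto a random polyhedron. If the mean score at the pseudo-true parameter vanishes, the sandwich formula holds. Otherwise the estimator is not $\sqrt n$-consistent, and its error is determined by the sample extremes alone. We work out the GEV family for all signs of the shape parameter. The second alternative occurs for standard distributions at every block length. For Gaussian maxima, the estimated shape tends to zero like $-\sigma/\sqrt{2\log n}$, and the next record falls outside the fitted support with probability tending to one.
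\end{abstract}

\maketitle

\section{Introduction}

When a smooth parametric model is fitted to data from a law $P$ outside the model, the maximum likelihood estimator converges to the pseudo-true parameter, the maximizer of the expected log-likelihood. The error is asymptotically normal with a sandwich covariance matrix \citep{Hub67,Whi82}. The argument starts from the fact that the score has mean zero at the pseudo-true parameter. If the support depends on the parameter, this can fail, since the expected log-likelihood drops to $-\infty$ as soon as the model excludes a set of positive $P$-probability.

A leading example is the Generalized Extreme-Value (GEV) family. For $\theta=(\gamma,\mu,\sigma)$ with $\sigma>0$, its distribution function is
\[
G_\theta(x)=\exp\bigl[-\{1+\gamma(x-\mu)/\sigma\}^{-1/\gamma}\bigr],
\qquad x\in S_\theta=\{x:\sigma+\gamma(x-\mu)>0\},
\]
interpreted as a limit if $\gamma=0$. The family is fitted to maxima over blocks whose length is usually set by the calendar. As it is only a limit for long blocks, misspecification is the normal state of affairs.

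Existing limit theory assumes that the model is true, exactly or in the limit. \citet{Smi85} studied densities that vanish like a power at an unknown endpoint. \citet{BS17} proved asymptotic normality for independent GEV samples with $\gamma>-1/2$, and remarked on the absence of a general theory for varying supports. \citet{Dom15} and \citet{DF19} obtained consistency and asymptotic normality when the block length grows sufficiently fast with the number of blocks. \citet{BSS25} proved consistency in regression models. The practical relevance of finite blocks is stressed by \citet{BD26}, and that of the artificial endpoint of the fitted law by \citet{CHR22}. We know of no description of the asymptotic distribution of the estimator for a fixed block length.

Our main result, Theorem~\ref{thm:main}, concerns families whose boundary is affine in a suitable parameter. It states that the estimation error is equivalent to the solution of a quadratic programme with one linear constraint for each observation. A dichotomy follows. Either the mean score at the pseudo-true parameter is zero and the conclusion of Huber and White holds, or the error is of larger order than $n^{-1/2}$ and is asymptotically a function of the extreme observations. The first alternative contains the asymptotic normality result of \citet{BS17} for the GEV family.

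For that family, the second alternative means that the error is proportional to a function of the sample maximum or minimum. A monotonicity criterion shows that this happens, at every block length, for the Gaussian distribution and for the reversed gamma distribution with shape $\kappa>2$. The rates are then $(\log n)^{-1/2}$ and $n^{-1/\kappa}$. The fitted endpoint is so close to the current record that the next record is very likely to be impossible under the fitted model. With covariates, the rate can be slower still.

Some related phenomena are known. Extreme observations govern estimators of a correctly specified boundary when the density has a jump there, or when the estimator is defined by a constrained programme \citep{Smi94,CH04,Kni06}. Here the density vanishes smoothly and the score has finite variance, so that the extremes would be irrelevant if the model were true. Deterministic constraints are treated by \citet{Gey94} and, for posterior distributions with a non-zero gradient, by \citet{BG14}. The closest analogue is empirical likelihood under misspecification. \citet{Sch07} showed that it can lose $\sqrt n$-consistency, and \citet{GC19} showed, for a scalar constraint, that the Lagrange multiplier is determined by the most extreme observation.

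The general theorem is stated in Section~\ref{sec:mle} and proved in Appendix~\ref{app:main}. Section~\ref{sec:gev} is devoted to the GEV family, with proofs in Appendices~\ref{app:score} to~\ref{app:sign}. Other families, including GEV regression, are treated in Section~\ref{sec:other}.

\section{Maximum likelihood estimator of a pseudo-true parameter}
\label{sec:mle}

Let $X_1,X_2,\ldots$ be a stationary ergodic sequence with marginal law $P$ and empirical measure $\Pn$. Consider densities $p_\theta$, for $\theta\in\Theta\subset\R^k$, with supports $S_\theta=\{p_\theta>0\}$. Put $\ell_\theta=\log p_\theta$; dots denote derivatives with respect to the parameter. The law $P$ need not belong to the model and need not have a density.

Let $\theta_*$ be an inner point of $\Theta$ with $P(S_{\theta_*})=1$. In applications it is the pseudo-true parameter. We assume that there are an open ball $U$ around the origin and a measurable map $\xi:S_{\theta_*}\to\R^k$ such that, for $h\in U$ and $x\in S_{\theta_*}$,
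\begin{equation}\label{eq:support}
x\in S_{\theta_*+h}\quad\Longleftrightarrow\quad y:=h^T\xi(x)>-1,
\end{equation}
and that $h\mapsto\ell_{\theta_*+h}(x)$ is twice continuously differentiable where $y>-1$. If $S_\theta=\{g_\theta>0\}$ with $g_\theta$ affine in $\theta$, then \eqref{eq:support} holds with $\xi=\dot g/g_{\theta_*}$, and $1+y=g_\theta/g_{\theta_*}$. We call the set of $(x,h)$ with $-1<y<-1/2$ the \emph{boundary layer}. Write
\[
s=P\dot\ell_{\theta_*},\qquad s_n=\Pn\dot\ell_{\theta_*},\qquad H=-P\ddot\ell_{\theta_*}.
\]
We impose the following conditions.
\begin{enumerate}[(a)]
\item The functions $\norm{\dot\ell_{\theta_*}}$ and $\norm{\xi}$ belong to $L_2(P)$.
\item There exists $D\in L_1(P)$ such that $\norm{\ddot\ell_{\theta_*+h}(x)}\le D(x)$ whenever $h\in U$ and $y\ge-1/2$.
\item In the boundary layer, $\dot\ell_{\theta_*+h}(x)=w\,\xi(x)+R$, with a scalar $w=w(x,h)\ge0$ and a vector $R=R(x,h)$. For every $\eps>0$ there exists $D_\eps\in L_1(P)$ such that, throughout the layer,
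\begin{equation}\label{eq:layer}
w(1+y)\norm{\xi}+\norm{R}\le\eps w+D_\eps(x)/\norm{\xi}.
\end{equation}
\item We have $h^THh>0$ for all $h\ne0$ such that $s^Th=0$.
\end{enumerate}
Condition~(b) is the classical domination condition, required only away from the boundary. Condition~(c) says that near the boundary the score essentially points towards the parameters whose support contains $x$. It is easily checked for densities that vanish like a power (Lemma~\ref{lem:power}). Condition~(d) reduces to positive definiteness of $H$ if $s=0$.

By (d) and compactness of the unit sphere, we can fix $c\ge0$ such that $A=H+c\,ss^T$ is positive definite. Define
\begin{align*}
K_n&=\{h\in\R^k:1+h^T\xi(X_i)\ge0,\ i=1,\ldots,n\},\\
\Pi_n(v)&=\argmax_{h\in K_n}\bigl\{v^Th-\tfrac12h^TAh\bigr\},\qquad v\in\R^k.
\end{align*}
Thus $\Pi_n(v)$ is the projection of $A^{-1}v$ onto $K_n$ in the metric given by $A$. The polyhedron $K_n$ depends on the data only through the vertices of the convex hull of $\xi(X_1),\ldots,\xi(X_n)$.

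\begin{theorem}\label{thm:main}
Assume \eqref{eq:support} and (a)--(d). Suppose that, almost surely, $\hat\theta_n\to\theta_*$ and, for all large $n$, the likelihood at $\hat\theta_n$ is positive and $\Pn\dot\ell_{\hat\theta_n}=0$. Then
\begin{equation}\label{eq:main}
\hat\theta_n-\theta_*=\Pi_n(s_n)+o\bigl(\norm{\Pi_n(s_n)}\bigr)\qquad\text{almost surely.}
\end{equation}
If moreover $s_n-s=O_\Prob(n^{-1/2})$, the following dichotomy holds.
\begin{enumerate}[(i)]
\item If $s=0$, then $\sqrt n(\hat\theta_n-\theta_*)=H^{-1}\sqrt n\,s_n+o_\Prob(1)$.
\item If $s\ne0$, then $\sqrt n\,\norm{\hat\theta_n-\theta_*}\to\infty$ almost surely, and
\[
\hat\theta_n-\theta_*=\Pi_n(s)+o_\Prob\bigl(\norm{\Pi_n(s)}\bigr).
\]
\end{enumerate}
In particular, $\hat\theta_n$ is $\sqrt n$-consistent if and only if $s=0$.
\end{theorem}

The theorem applies to every strongly consistent sequence of local or global maximizers. The condition on $s_n-s$ follows from (a) for independent or finitely dependent data. In case~(i), if $\sqrt n\,s_n\dto N_k(0,\Sigma)$, the limit law is $N_k(0,H^{-1}\Sigma H^{-1})$. In case~(ii), any confidence region that contains $\hat\theta_n$ and has diameter $O_\Prob(n^{-1/2})$ covers $\theta_*$ with probability tending to zero.

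\subsection*{The role of the extreme observations}

If $s\ne0$, the bulk of the sample pulls the estimator in the direction of $s$. The likelihood equation can then hold only if a vanishing fraction of the observations lie so close to the fitted boundary that their scores balance all the others. These scores act as Lagrange multipliers for the constraints defining $K_n$. The proof borrows from barrier methods in optimization \citep{FM68} the idea of bounding the duality gap of such multipliers. The main point is that, under (a)--(c), the gap is of smaller order than the squared estimation error, whatever the size of that error. No preliminary rate of convergence is needed.

\section{Maximum likelihood estimator for the misspecified GEV family}
\label{sec:gev}

Let $P$ be a non-degenerate law on $\R$ with lower and upper endpoints $x_*$ and $x^*$, possibly infinite. The $X_i$ may for instance be disjoint or sliding block maxima of a mixing time series. Let $\Theta\subset(-1,\infty)\times\R\times(0,\infty)$ be compact and let $\hat\theta_n=(\hat\gamma_n,\hat\mu_n,\hat\sigma_n)$ maximize the GEV log-likelihood $\Pn\ell_\theta$ over $\Theta$. We assume that
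\begin{equation}\label{eq:ident}
\text{$P\ell_\theta$ has a unique maximizer $\theta_*$ on $\Theta$, an inner point, and $P\ell_{\theta_*}>-\infty$.}
\end{equation}

\begin{proposition}[Consistency]\label{prop:cons}
Under \eqref{eq:ident}, $\hat\theta_n\to\theta_*=(\gamma_*,\mu_*,\sigma_*)$ almost surely.
\end{proposition}

\begin{proof}
This is Wald's argument \citep[Theorem~5.14]{vdV98}. The densities are uniformly bounded and continuous in $\theta\in\Theta$. By monotone convergence, each $\theta\ne\theta_*$ has a neighbourhood $V$ with $P\sup_{\theta'\in V}\ell_{\theta'}<P\ell_{\theta_*}$. Cover the complement in $\Theta$ of an open ball around $\theta_*$ by finitely many such sets and apply the ergodic theorem.
\end{proof}

After a translation, we may assume that $x_*<0<x^*$. Since $P(S_{\theta_*})=1$, we then have $0\in S_{\theta_*}$. On $\{\theta:0\in S_\theta\}$ we use the smooth coordinates $\vartheta=(\tau,a,b)\in\R\times(0,\infty)\times\R$, where
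\begin{equation}\label{eq:coord}
\tau=\frac{\gamma}{\sigma-\gamma\mu},\qquad a=\frac1{\sigma-\gamma\mu},\qquad b=\log\{-\log G_\theta(0)\}.
\end{equation}
Then $\gamma=\tau/a$ and $S_\theta=\{x:1+\tau x>0\}$. The quantities $s$, $s_n$ and $H$ refer to these coordinates. Put $g_*(x)=1+\tau_*x$. We assume that, for some $\delta>0$, the following function is $P$-integrable:
\begin{equation}\label{eq:mom}
\begin{cases}
g_*^{-2}+g_*^{2/|\gamma_*|+\delta}&\text{if }\gamma_*<0,\\
x_+^4+\exp(x_-^{1+\delta})&\text{if }\gamma_*=0,\\
g_*^{-2/\gamma_*-2-\delta}+(\log g_*)^2&\text{if }\gamma_*>0.
\end{cases}
\end{equation}
This is a slight strengthening of the requirement that the score has finite variance. Let $M_n=\max(X_1,\ldots,X_n)$ and use the convention $1/\infty=0$.

\begin{theorem}[Asymptotic distribution]\label{thm:gev}
Assume \eqref{eq:ident}, \eqref{eq:mom} and $s_n-s=O_\Prob(n^{-1/2})$. Then $s=(s_\tau,0,0)^T$ for some $s_\tau\in\R$.
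\begin{enumerate}[(i)]
\item If $s_\tau=0$ and $H$ is positive definite, then $\sqrt n(\hat\vartheta_n-\vartheta_*)=H^{-1}\sqrt n\,s_n+o_\Prob(1)$.
\item If $s_\tau<0$, then $\tau_*=-1/x^*$, so that $\gamma_*\le0$ and $G_{\theta_*}$ has upper endpoint $x^*$. With $e_n=1/x^*-1/M_n$, we have $\sqrt n\,|e_n|\to\infty$ almost surely and
\[
\hat\theta_n-\theta_*=e_n\{v+o_\Prob(1)\}.
\]
The vector $v=(v_\gamma,v_\mu,v_\sigma)$ is deterministic and $v_\gamma>0$. If $\gamma_*=0$, then $v_\gamma=\sigma_*$.
\item If $s_\tau>0$, then $\tau_*=-1/x_*$, so that $\gamma_*\ge0$ and $G_{\theta_*}$ has lower endpoint $x_*$. The other statements in (ii) hold with $e_n=1/x_*-1/\min(X_1,\ldots,X_n)$.
\end{enumerate}
\end{theorem}

If $P=G_{\theta_0}$ with $\gamma_0>-1/2$ and $\theta_0$ an inner point of $\Theta$, then $\theta_*=\theta_0$, condition \eqref{eq:mom} holds, $s=0$, and $H$ is the Fisher information \citep{PW80}. For independent data, we recover Proposition~3.3 of \citet{BS17}. On the other hand, if the support of $P$ is unbounded in both directions, then $\gamma_*=0$ whatever the extreme-value index of $P$. Case~(i) then requires the two Gumbel parameters to solve three score equations.

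Let $\hat\omega_n\le\infty$ be the upper endpoint of $G_{\hat\theta_n}$. For independent data,
\[
\pi_n=P\bigl((\hat\omega_n,\infty)\bigr)\big/P\bigl((M_n,\infty)\bigr)
\]
is the probability, given the sample, that the next record exceeds the fitted endpoint.

\begin{theorem}[The next record]\label{thm:record}
In the setting of Theorem~\ref{thm:gev}, let the $X_i$ be independent and let $P$ belong to a max-domain of attraction. In case~(i), $\pi_n\to0$ in probability. In case~(ii),
\[
\hat\omega_n-M_n=O_\Prob(M_n^3/n)\qquad\text{and}\qquad\pi_n\to1\text{ in probability.}
\]
\end{theorem}

It remains to decide which case applies to the law $F^m$ of the maximum of $m$ independent variables with distribution function $F$. Put $\rho=F'/(-F\log F)$. This function is unchanged when $F$ is replaced by $F^m$. It is constant for a Gumbel law, while $(x^*-x)\rho(x)$ is constant for a GEV law with negative shape.

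\begin{theorem}[A criterion valid for all block lengths]\label{thm:crit}
Let $F$ have a density which is positive and continuous on $(-\infty,x^*)$ and zero beyond $x^*$. Assume one of the following:
\begin{enumerate}[(A)]
\item $x^*=\infty$, the function $\rho$ is strictly increasing, and $x_+^4+\exp(x_-^{1+\delta})$ is $F$-integrable for some $\delta>0$;
\item $x^*<\infty$, the function $(x^*-x)\rho(x)$ is strictly increasing and larger than one, and $(x^*-x)^q$ is $F$-integrable for all $q\ge-2$.
\end{enumerate}
Then, for every $m\ge1$ and $P=F^m$, the map $\theta\mapsto P\ell_\theta$ has a unique maximizer $\theta_*$ on $(-1,\infty)\times\R\times(0,\infty)$. The maximum is finite, \eqref{eq:mom} holds, and $s_\tau<0$.
\end{theorem}

\begin{corollary}\label{cor:ex}
Fix $m\ge1$, let the $X_i$ be independent with law $F^m$, and let $\Theta$ contain the maximizer $\theta_*$ in its interior.
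\begin{enumerate}[(A)]
\item If $F$ is the standard normal law, then $\sqrt{2\log n}\;\hat\gamma_n\to-\sigma_*$ in probability.
\item If $F$ is the law of $1-Y$, with $Y$ standard gamma of shape $\kappa>2$, then
\[
n^{1/\kappa}(\hat\gamma_n-\gamma_*)\dto-v_\gamma\{\Gamma(\kappa+1)\,V/m\}^{1/\kappa},
\]
where $V$ is unit exponential and $v_\gamma>0$.
\end{enumerate}
In both cases, $\pi_n\to1$ in probability.
\end{corollary}

\begin{proof}
(A) Put $q=F'/F$. Since $1/q(x)=\int_0^\infty e^{xt-t^2/2}\,dt$, the function $\log q$ is strictly concave. Hence $1/\rho(x)=\int_0^\infty\{q(x+t)/q(x)\}\,dt$ is strictly decreasing. Moreover, $M_n/\sqrt{2\log n}\to1$ in probability.

(B) The hazard rate $q$ of $Y$ satisfies $1/q(t)=\int_0^\infty(1+z/t)^{\kappa-1}e^{-z}\,dz$. The integrand is strictly decreasing and strictly log-convex in $\log t$. So $\log q$ is strictly increasing and strictly concave in $\log t$. With $t=1-x$, it follows that
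\[
\frac1{(1-x)\rho(x)}=\int_0^1\frac{q(zt)}{q(t)}\,dz
\]
is less than one and strictly increasing in $t$. The moment condition holds as $\kappa>2$. Finally, $1-F^m(1-t)\sim mt^\kappa/\Gamma(\kappa+1)$ as $t\downarrow0$, which gives the limit law of $n^{1/\kappa}e_n$.

Both laws $F^m$ lie in a max-domain of attraction. Apply Theorems~\ref{thm:gev}--\ref{thm:crit}.
\end{proof}

\begin{remark}
In (B), the extreme-value index of $F$ is $-1/\kappa$. An index of $-0.2$ thus gives the rate $n^{-1/5}$. There is no conflict with \citet{DF19}, where $m\to\infty$ so fast that the approximation error is $O(n^{-1/2})$. Our results do not say how large $n$ must be, for given $m$, before case~(ii) becomes visible. Nor do they cover scores with infinite variance, the analogue of $\gamma_0\le-1/2$.
\end{remark}

\section{Maximum likelihood estimators for other misspecified families}
\label{sec:other}

For densities that vanish like a power, conditions (a)--(c) reduce to moment conditions.

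\begin{lemma}\label{lem:power}
Assume \eqref{eq:support} with $\norm\xi\in L_2(P)$, and let $\ell_\theta(x)=\beta(\theta)\log(1+y)+r_\theta(x)$, where $\beta$ is positive and twice continuously differentiable. Suppose that $r_\theta$ satisfies (b) and that $\norm{\dot r_\theta(x)}$ is bounded, for $y>-1$, by a fixed function in $L_2(P)$. Then (a)--(c) hold, possibly for a smaller ball $U$.
\end{lemma}

\begin{proof}
Condition~(a) is immediate. For $y\ge-1/2$, the Hessian of $\beta\log(1+y)$ is bounded by a multiple of $1+\norm\xi^2$, which gives (b). For (c), put $w=\beta/(1+y)$ and $R=\dot\beta\log(1+y)+\dot r_\theta$. In the layer, $\norm{\dot\beta\log(1+y)}\le\eps w+C_\eps$ for a constant $C_\eps$. So \eqref{eq:layer} holds with $D_\eps$ a multiple of $\norm\xi(1+\norm\xi+\sup_\theta\norm{\dot r_\theta})$.
\end{proof}

Consider for instance the Generalized Pareto family, fitted to excesses over a fixed threshold. Its log-density is $\log a-(1+a/\tau)\log(1+\tau x)$, with shape $\gamma=\tau/a$. If $-1<\gamma_*<0$, the lemma applies with $\beta=-1-a/\tau$ and $r=\log a+\beta\log(1+\tau_*x)$ as soon as $P(1+\tau_*x)^{-2}<\infty$.

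Several constraints can be active at once in regression. Let $X=(Y,Z)$, where $Z$ is a bounded covariate in $\R^p$. Model $Y$ given $Z$ by a GEV law with affine location, constant scale and constant shape $-1/\alpha\in(-1,0)$. The log-likelihood can be written as
\[
\ell_\theta=\log\alpha+b+(\alpha-1)\log g-e^bg^\alpha,\qquad g=\omega_0+\omega_1^TZ-Y,
\]
with $\theta=(\omega_0,\omega_1,\alpha,b)$. Let $g_*$ be the value of $g$ at $\theta_*$, so that $\xi=(1,Z,0,0)/g_*$. Suppose that $P(g_*^{-2}+g_*^{2\alpha_*+\delta})<\infty$. Put $\beta=\alpha-1$ and $r_\theta=\log\alpha+b+\beta\log g_*-e^bg^\alpha$. Near $\theta_*$, the gradient of $r_\theta$ is bounded by a multiple of $1+|\log g_*|+g_*^{\alpha_*+\delta/2}$. For $y\ge-1/2$, its Hessian is bounded by a multiple of $g_*^{-1}+g_*^{\alpha_*+\delta}$. Hence Lemma~\ref{lem:power} applies.

The next result treats a curved true frontier that touches the pseudo-true hyperplane at a single point, taken to be $Z=0$. Let $H_0$ be $H$ without its first row and column.

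\begin{proposition}\label{prop:reg}
In this model, let the $X_i$ be independent and let $\hat\theta_n$ be as in Theorem~\ref{thm:main}. Suppose that $s\ne0$, that $H_0$ is positive definite, and that $g_*\ge c_0\norm Z^2$ almost surely for some $c_0>0$. Suppose that, for some $\eps_n\downarrow0$, the measures $nP\{(Z/\eps_n,g_*/\eps_n^2)\in\cdot\,\}$ converge vaguely on $\R^p\times[0,\infty)$ to a Radon measure $\nu$ of infinite mass. Then $s=(-\lambda,0,\ldots,0)^T$ with $\lambda>0$, and $\eps_n^{-1}(\hat\theta_n-\theta_*)\dto(0,\hat t\,)$, where
\[
\hat t=\argmin_{t=(t_1,t_2)\in\R^p\times\R^2}\Bigl\{\tfrac12t^TH_0t+\lambda\max_j(-t_1^Tz_j-v_j)\Bigr\}
\]
and $(z_j,v_j)_j$ are the points of a Poisson process with intensity $\nu$.
\end{proposition}

\begin{proof}
By \eqref{eq:kkt} and \eqref{eq:gap} below, $-s$ is a limit of non-negative combinations of vectors $\xi(X_i)$ whose norms tend uniformly to infinity. For such vectors, $g_*\to0$ and thus $Z_i\to0$. This gives the form of $s$, and (d) follows. By Theorem~\ref{thm:main}(ii), it suffices to study $\Pi_n(s)$, for which we follow the method of \citet{Kni06}.

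Substitute $h=(\eps_n^2t_0,\eps_nt)$. Then $\eps_n^{-2}(\frac12h^TAh-s^Th)\to\lambda t_0+\frac12t^TH_0t$, and $h\in K_n$ if and only if $t_0+t_1^TZ_i/\eps_n+g_*(X_i)/\eps_n^2\ge0$ for all $i$. The point process of the pairs $(Z_i/\eps_n,g_*(X_i)/\eps_n^2)$ converges weakly to the Poisson process \citep[Proposition~3.21]{Res87}. By Skorokhod's theorem, we may take the convergence to be almost sure.

The sets $\{(z,v):c_0\norm z^2\le v\le-t_0-t_1^Tz\}$ are compact. Hence $\max_j(-t_1^Tz_j-v_j)$ is finite. A fixed pair $(t_0,t)$ is eventually feasible if $t_0$ exceeds this maximum and eventually infeasible if $t_0$ is smaller. The convex criteria, set to $+\infty$ off the feasible sets, therefore converge on a dense set. The limit is lower semicontinuous and convex, is finite on an open set, and has a unique minimizer, with $t$-component $\hat t$. These properties imply convergence of the minimizers \citep[7.17, 7.32(c) and 7.33]{RW98}.
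\end{proof}

For example, let $g_*=\norm Z^2+W$, where $W>0$ is independent of $Z$, $\Prob(W\le t)\sim t^\kappa$ as $t\downarrow0$, and $Z$ has a density that is positive and continuous at the origin. Then $Pg_*^{-2}<\infty$ if $2\kappa+p>4$, and $\eps_n=n^{-1/(2\kappa+p)}$. Although the model is parametric, the rate in Proposition~\ref{prop:reg} deteriorates with the number of covariates.

\appendix

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

Until the last step, all statements hold almost surely as $n\to\infty$. Write $\hat h=\hat\theta_n-\theta_*$, and evaluate $y$, $w$ and $R$ at $h=\hat h$. All observations satisfy $y>-1$, so $\hat h\in K_n$. Let $B_n=\{x:y<-1/2\}$ and write $\Pn[f;B_n]$ for the $\Pn$-integral of $f$ over $B_n$. We have
\begin{equation}\label{eq:B}
1/\norm\xi\le2\norm{\hat h}\qquad\text{on }B_n.
\end{equation}
For every integer $j$, it follows that eventually $B_n\subset\{\norm\xi>j\}$. By the ergodic theorem, for each $f\in L_1(P)$,
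\begin{equation}\label{eq:small}
\Pn[\,|f|;B_n]=o(1),\qquad\Pn[\,|f|/\norm\xi;B_n]=o(\norm{\hat h}).
\end{equation}

\medskip\noindent\textit{Step 1: observations outside the layer.}
Let $\Omega_r(x)$ be the supremum of $\norm{\ddot\ell_{\theta_*+h}(x)-\ddot\ell_{\theta_*}(x)}$ over all $h$ with $\norm h\le r$ and $h^T\xi(x)\ge-1/2$. Then $\Omega_r\le2D$ and $\Omega_r\downarrow0$ pointwise as $r\downarrow0$. So $P\Omega_r\to0$, and hence $\Pn\Omega_{\norm{\hat h}}\to0$. If $x\notin B_n$, then $t\hat h^T\xi(x)\ge-1/2$ for all $t\in[0,1]$, and therefore
\[
\norm{\dot\ell_{\hat\theta_n}(x)-\dot\ell_{\theta_*}(x)-\ddot\ell_{\theta_*}(x)\hat h}\le\Omega_{\norm{\hat h}}(x)\,\norm{\hat h}.
\]
Apply \eqref{eq:small} to $D$ and to $\norm{\dot\ell_{\theta_*}}\norm\xi$, which is integrable by (a). We obtain
\begin{equation}\label{eq:bulk}
\Pn[\dot\ell_{\hat\theta_n};B_n^c]=s_n-H\hat h+o(\norm{\hat h}).
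\end{equation}
The likelihood equation becomes
\begin{equation}\label{eq:kkt}
s_n-H\hat h+\Pn[w\xi;B_n]+\Pn[R;B_n]=o(\norm{\hat h}).
\end{equation}

\medskip\noindent\textit{Step 2: the duality gap.}
Put $W_n=\Pn[w;B_n]$ and $\Delta_n=\Pn[w(1+y)\norm\xi+\norm R;B_n]$. By (c) and \eqref{eq:small}, for every rational $\eps>0$,
\begin{equation}\label{eq:Delta}
\Delta_n\le\eps W_n+o(\norm{\hat h}).
\end{equation}
Take the inner product of \eqref{eq:kkt} with $\hat h$. Since $-y>1/2$ on $B_n$, we find
\[
W_n/2\le\{O(1)+\Delta_n\}\norm{\hat h}.
\]
Inserting \eqref{eq:Delta} with $\eps=1$ and using $\hat h\to0$ gives $W_n=O(\norm{\hat h})$. Now return to \eqref{eq:Delta} with arbitrary $\eps$, and then use \eqref{eq:B}, to conclude that
\begin{equation}\label{eq:gap}
\Delta_n=o(\norm{\hat h}),\qquad\Pn[w(1+y);B_n]\le2\norm{\hat h}\Delta_n=o(\norm{\hat h}^2).
\end{equation}

\medskip\noindent\textit{Step 3: comparison with the quadratic programme.}
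By \eqref{eq:gap}, the term $\Pn[R;B_n]$ can be dropped from \eqref{eq:kkt}. Multiply the resulting equation by $c_n=1-c\,s^T\hat h$, which tends to one. As $s_n\to s$, we have $c_ns_n=s_n-c\,ss^T\hat h+o(\norm{\hat h})$, so that
\[
s_n-A\hat h=-c_n\Pn[w\xi;B_n]+o(\norm{\hat h}).
\]
Let $\tilde h=\Pi_n(s_n)$ and $d=\tilde h-\hat h$. Since $\tilde h\in K_n$, each observation satisfies $-\xi^Td\le1+y$. Since $\hat h\in K_n$, optimality of $\tilde h$ gives $(s_n-A\tilde h)^Td\ge0$. Consequently,
\begin{align*}
d^TAd&=(s_n-A\hat h)^Td-(s_n-A\tilde h)^Td\\
&\le c_n\Pn[w(1+y);B_n]+o(\norm{\hat h})\norm d
=o(\norm{\hat h}^2)+o(\norm{\hat h})\norm d.
\end{align*}
As $A$ is positive definite, $\norm d=o(\norm{\hat h})$. This is equivalent to \eqref{eq:main}.

\medskip\noindent\textit{Step 4: the dichotomy.}
The set $K_n$ contains the ball around the origin with radius $r_n=1/\max_{i\le n}\norm{\xi(X_i)}$. The ergodic theorem for $\norm\xi^2$ implies $\norm{\xi(X_n)}^2/n\to0$, and thus $\sqrt n\,r_n\to\infty$ almost surely.

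If $s=0$, then $A=H$ and $H^{-1}s_n=O_\Prob(n^{-1/2})$. With probability tending to one, $H^{-1}s_n$ lies in $K_n$ and equals $\Pi_n(s_n)$. This proves (i).

If $s\ne0$, then $A^{-1}s_n\to A^{-1}s\ne0$, whereas $\Pi_n(s_n)\to0$ by \eqref{eq:main}. The maps $\Pi_n$ are Lipschitz with a constant depending only on $A$, so $\Pi_n(s)\to0$ as well. Eventually, both projections differ from the points being projected. They therefore lie on the boundary of $K_n$ and have norm at least $r_n$. Since $\Pi_n(s_n)-\Pi_n(s)=O_\Prob(n^{-1/2})=o_\Prob(r_n)$, statement (ii) follows from \eqref{eq:main}. \qed

\section{Score functions of the GEV family}
\label{app:score}

In the coordinates \eqref{eq:coord}, put $g=1+\tau x$ and
\[
T=\int_0^x\frac{dt}{1+\tau t}=\frac{\log g}\tau,\qquad
N=-\partial_\tau T=\frac{e^{-\tau T}-1+\tau T}{\tau^2},\qquad u=e^{b-aT},
\]
with $T=x$ and $N=x^2/2$ if $\tau=0$. Then $G_\theta(x)=e^{-u}$ and $\ell=\log a-\log g+\log u-u$. The scores are
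\begin{equation}\label{eq:scores}
\partial_\tau\ell=a(1-u)N-x/g,\qquad\partial_a\ell=1/a-T(1-u),\qquad\partial_b\ell=1-u.
\end{equation}
The Hessian of $-\ell$ in $(a,b)$ is the positive definite matrix
\begin{equation}\label{eq:concave}
\operatorname{diag}(a^{-2},0)+u\,(T,-1)^T(T,-1).
\end{equation}
Relation \eqref{eq:support} holds with $\xi=(x/g_*,0,0)^T$ and $1+y=g/g_*$.

\begin{lemma}\label{lem:gev}
If $\gamma_*>-1$ and \eqref{eq:mom} holds, then (a)--(c) hold for a sufficiently small ball $U$.
\end{lemma}

\begin{proof}
The symbols $\lesssim$ and $\asymp$ denote bounds up to constants that do not depend on $x$ or on $h\in U$.

\medskip\noindent\textit{Conditions (a) and (b), case $\gamma_*\ne0$.}
We have $\log u=b-(a/\tau)\log g$, as well as $\partial_\tau\log g=x/g=(1-1/g)/\tau$ and $\partial_\tau^2\log g=-(x/g)^2$. With $L=1+|\log g|+1/g$, it follows that
\[
\norm{\dot\ell}\lesssim(1+u)L,\qquad\norm{\ddot\ell}\lesssim(1+u)L^2,\qquad\norm\xi\lesssim1+1/g_*.
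\]
As $u=e^bg^{-1/\gamma}$, condition (a) follows from \eqref{eq:mom}. If $y\ge-1/2$, then $g_*/2\le g\lesssim1+g_*$. The Hessian is then bounded by a multiple of $g_*^{-2}+g_*^{1/|\gamma_*|+\delta}$ if $\gamma_*<0$, and of $1+g_*^{-1/\gamma_*-2-\delta}+(\log g_*)^2$ if $\gamma_*>0$. This gives (b).

\medskip\noindent\textit{Conditions (a) and (b), case $\gamma_*=0$.}
Here $g_*=1$ and $y=\tau x$. If $y\ge-1/2$, then $1+\tau t\ge1/2$ for $t$ between $0$ and $x$. Hence $|\partial_\tau^jT|\lesssim|x|^{j+1}$ for $j=0,1,2$, and $u\lesssim\exp(3a_*x_-)$. The bounds $\norm{\dot\ell}\lesssim(1+u)(1+x^2)$ and $\norm{\ddot\ell}\lesssim(1+u)(1+x^4)$ give (a) and (b).

\medskip\noindent\textit{Condition (c).}
In the layer, $\tau\ne0$. Using $\tau x=g-1$, we can write
\begin{equation}\label{eq:J}
\partial_\tau\ell=\frac xg\,J,\qquad J=\frac{(u-1)\chi(g)}\gamma-1,\qquad\chi(g)=1+\frac{g\log g}{1-g}.
\end{equation}
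On $(0,1/2]$ we have $1-\log2\le\chi\le1$, and $\chi(0+)=1$. By shrinking $U$, we make $\norm\xi$ as large as we wish throughout the layer.

If $\gamma_*\ne0$, this makes $g<g_*/2$ small, with $|x|\asymp1$ and $\norm\xi\asymp1/g_*$. For $\gamma_*<0$, the quantity $u$ is then small and $J$ is close to $1/|\gamma_*|-1>0$. For $\gamma_*>0$, the quantity $u$ is large.

If $\gamma_*=0$, then $g<1/2$, and $|\gamma|\asymp1/|x|$ is small. For $x>0$, we have $\gamma<0$ and $u$ is small. For $x<0$, we have $\gamma>0$ and $u$ is large.

In all cases,
\begin{equation}\label{eq:Jsize}
J\asymp(1+u)/|\gamma|.
\end{equation}
Put $w=J/(1+y)>0$ and $R=(0,\partial_a\ell,\partial_b\ell)^T$, so that $\dot\ell=w\xi+R$. Since $|T|\asymp|\log g|/|\gamma|$, we have $\norm R\lesssim J|\log g|$. The left-hand side $I$ of \eqref{eq:layer} thus satisfies
\[
I\lesssim J\,(\norm\xi+|\log g|).
\]

Let $\eta\in(0,1)$ and suppose first that $1+y\le\eta/\norm\xi$. Then $g\lesssim\eta g_*^2$. Using $g|\log g|\le\sqrt g$, we get
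\[
I/w\lesssim(1+y)\norm\xi+g|\log g|/g_*\lesssim\sqrt\eta.
\]
So $I\le\eps w$ once $\eta$ is small enough. Fix such an $\eta$, and let constants depend on it from now on.

Suppose next that $1+y>\eta/\norm\xi$. Then $g\gtrsim g_*^2$ if $\gamma_*\ne0$, and $g\gtrsim1/|x|$ if $\gamma_*=0$. Hence $|\log g|\lesssim\log\norm\xi$ and, by \eqref{eq:Jsize},
\[
\norm\xi\,I\lesssim J\norm\xi^2\lesssim
\begin{cases}
g_*^{-2}&\text{if }\gamma_*<0,\\
g_*^{-2/\gamma_*-2-\delta}&\text{if }\gamma_*>0,\\
x^3&\text{if }\gamma_*=0,\ x>0,\\
|x|^3\exp(C|x|\log|x|)&\text{if }\gamma_*=0,\ x<0,
\end{cases}
\]
for a constant $C$. By \eqref{eq:mom}, the right-hand side provides an integrable $D_\eps$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:gev} and~\ref{thm:record}}
\label{app:gev}

\begin{proof}[Proof of Theorem~\ref{thm:gev}]
By Proposition~\ref{prop:cons}, $\hat\vartheta_n$ is a strongly consistent root of the likelihood equation. Lemma~\ref{lem:gev} gives (a)--(c). By (a) and (b), the map $(a,b)\mapsto P\ell_{(\tau_*,a,b)}$ can be differentiated under the integral at its local maximizer $(a_*,b_*)$. Hence $s=(s_\tau,0,0)^T$. Part~(i) now follows from Theorem~\ref{thm:main}(i).

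Let $s_\tau<0$; the case $s_\tau>0$ is symmetric. Condition (d) holds by \eqref{eq:concave}. Eventually,
\[
K_n=\bigl\{h:-1/M_n\le\tau_*+h_1\le-1/\min\nolimits_{i\le n}X_i\bigr\}.
\]
Let $\bar v=(1,v_a,v_b)^T$ be the unique vector such that the last two entries of $H\bar v$ vanish. The matrices $A$ and $H$ differ only in their first diagonal entry. For fixed $h_1$, the function $s^Th-\frac12h^TAh$ is therefore maximal at $h=h_1\bar v$. The resulting profile is a concave parabola in $h_1$ whose vertex is a fixed negative number. Since $\Pi_n(s)\to0$, the lower constraint is eventually active, and
\[
\Pi_n(s)=(-1/M_n-\tau_*)\bar v.
\]
As $M_n\to x^*$, we get $\tau_*=-1/x^*$ and $\Pi_n(s)=e_n\bar v$. Moreover, $|e_n|=1/\norm{\xi(M_n)}\ge r_n$, with $r_n$ as in Step~4 of Appendix~\ref{app:main}. Theorem~\ref{thm:main}(ii) and the delta method yield the expansion, $v$ being the image of $\bar v$ under the derivative of $\vartheta\mapsto\theta$. In particular,
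\[
v_\gamma=1/a_*-\tau_*v_a/a_*^2,
\]
which equals $\sigma_*$ if $\gamma_*=0$.

It remains to show that $v_\gamma>0$ if $\gamma_*\ne0$. Evaluate all quantities at $\vartheta_*$. Put $Z=aT-b=-\log u$, and let $Z'$ be its derivative in the direction $\bar v$:
\[
Z'=v_aT-v_b-aN=-\frac a\tau\Bigl(av_\gamma T+\frac{e^{-\tau T}}\tau\Bigr)+\text{constant}.
\]
By \eqref{eq:scores}, $\partial_b\ell=1-u$ and $a\,\partial_a\ell+b\,\partial_b\ell=1-Z(1-u)$. These two functions have mean zero, and by the choice of $\bar v$, so have their derivatives in the direction $\bar v$. Thus $dQ=u\,dP$ defines a probability measure, $P(uZ')=0$ and $P\{(1-u)Z'+uZZ'\}=0$. Equivalently,
\[
\Cov_P(1-u,Z')+\Cov_Q(Z,Z')=0.
\]
Both $1-u$ and $Z$ are strictly increasing in $T$, and $P$ is non-degenerate. So $Z'$ cannot be strictly monotone in $T$. But it would be if $v_\gamma\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:record}]
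Let $\zeta$ be the extreme-value index of $P$, let $Q(t)$ be its $(1-1/t)$-quantile, and put $\Delta(t)=Q(2t)-Q(t)$. We use the following standard facts \citep[Chapter~1]{dHF06}. The functions $\Delta$ and $Q$ are regularly varying with indices $\zeta$ and $\max(\zeta,0)$. If $\zeta<0$, then $x^*-Q$ is regularly varying with index $\zeta$. The sequence $\{M_n-Q(n)\}/\Delta(n)$ converges weakly to a GEV law $G$, and
\begin{equation}\label{eq:doa}
nP\bigl((Q(n)+\Delta(n)x,\infty)\bigr)\to-\log G(x),
\end{equation}
locally uniformly on $\{0<G<1\}$. In particular, $nP((M_n,\infty))$ converges weakly to the unit exponential law.

In case~(i), $\hat h=\hat\vartheta_n-\vartheta_*=O_\Prob(n^{-1/2})$. Since $\norm\xi\in L_2(P)$,
\[
P\bigl((\hat\omega_n,\infty)\bigr)\le P\{x:\norm{\xi(x)}\norm{\hat h}\ge1\}=o_\Prob(1/n),
\]
and so $\pi_n\to0$ in probability.

In case~(ii), condition \eqref{eq:mom} forces $-1/2\le\zeta\le0$ if $\gamma_*<0$, and $0\le\zeta\le1/4$ if $\gamma_*=0$. Hence $f=Q^3/\Delta$ is regularly varying with index at most $1/2$.

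With probability tending to one, $\hat\tau_n<\tau_*\le0$. Then $\hat\omega_n=-1/\hat\tau_n$, and the observations $x$ in $B_n$ satisfy $\hat\omega_n/2<x<\hat\omega_n$. For these, $g=(\hat\omega_n-x)/\hat\omega_n$, and $J\asymp x$ by \eqref{eq:Jsize}. So \eqref{eq:J} gives $0<\partial_\tau\ell\lesssim x^3/(\hat\omega_n-x)$. On the other hand, \eqref{eq:bulk} and the likelihood equation give $\Pn[\partial_\tau\ell;B_n]\to-s_\tau>0$. Thus, for some $c_1>0$ and with probability tending to one,
\begin{equation}\label{eq:force}
\frac1n\sum_{i\le n:\,X_i\in B_n}\frac{X_i^3}{\hat\omega_n-X_i}\ge c_1.
\end{equation}

Write $X_i=Q(Y_i)$ with $Y_i$ independent standard Pareto variables, and let $Y_{(n)}$ be their maximum. If $2Y_i\le Y_{(n)}$, then $\hat\omega_n>M_n\ge Q(2Y_i)$, and the $i$th term in \eqref{eq:force} is at most $f(Y_i)$. For every $t$, eventually all terms in \eqref{eq:force} have $Y_i>t$, and $\E[f(Y_1);Y_1>t]\to0$ as $t\to\infty$. So the indices with $2Y_i\le Y_{(n)}$ contribute $o_\Prob(1)$ to the left-hand side.

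There are only $O_\Prob(1)$ other indices, and each of their terms is at most $M_n^3/(\hat\omega_n-M_n)$. Therefore $\hat\omega_n-M_n=O_\Prob(M_n^3/n)$. As $M_n=O_\Prob(Q(n))$ and $f(n)/n\to0$, this is $o_\Prob(\Delta(n))$. By \eqref{eq:doa}, $\pi_n\to1$ in probability.
\end{proof}

\section{The sign of the mean score}
\label{app:sign}

Theorem~\ref{thm:crit} rests on the following inequality.

\begin{lemma}\label{lem:sign}
Let $V$ be unit exponential. Let $k:(0,\infty)\to(0,\infty)$ be continuously differentiable, with $\eta(t)=tk'(t)/k(t)$ positive and strictly increasing. Put $Z=-\log k(V)$ and suppose that
\[
\E\,k(V)=1,\qquad\E[Z\{1-k(V)\}]=1.
\]
Then $\eta$ takes the value $1$. Moreover,
\[
\E[\varphi(Z)\{1-k(V)\}-\varphi'(Z)]<0
\]
for every strictly convex, continuously differentiable $\varphi$ such that $\varphi(Z)\{1+k(V)\}$ and $\varphi'(Z)$ are integrable.
\end{lemma}

\begin{proof}
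Define $\psi(t)=t^{-1}e^t\,\E[k(V)-1;V>t]$. It is positive, since $k$ is strictly increasing with mean one. Let $k(t_0)=1$ and write
\[
\varphi(Z)-\varphi(0)=-\int_{t_0}^V\varphi'(-\log k(t))\,\frac{\eta(t)}t\,dt.
\]
Fubini's theorem applies because $\varphi$ has at most two monotone pieces. It gives
\begin{equation}\label{eq:stein}
\E[\varphi(Z)\{1-k(V)\}-\varphi'(Z)]=\int_0^\infty\varphi'(-\log k(t))\{\eta(t)\psi(t)-1\}e^{-t}\,dt.
\end{equation}
The same computation with $\varphi(z)=z$ shows that
\begin{equation}\label{eq:zero}
\int_0^\infty\{\eta(t)\psi(t)-1\}e^{-t}\,dt=0.
\end{equation}

Put $r(t)=k(t)/t-1$. Its derivative has the sign of $\eta-1$, and its mean under the density $te^{-t}$ is zero. Let $r_-(t)$ and $r_+(t)$ be the conditional means of $r$ under that density on $(0,t)$ and $(t,\infty)$. Since $\E[V-1;V>t]=te^{-t}$,
\begin{equation}\label{eq:psi}
\psi(t)-1=\Bigl(1+\frac1t\Bigr)r_+(t)=-\frac{e^t-1-t}t\,r_-(t).
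\end{equation}
If $\eta<1$ everywhere, then $r$ is strictly decreasing, so $r_+<0$ and $\eta\psi<1$, contradicting \eqref{eq:zero}. In the same way, $\eta>1$ everywhere is impossible. Hence $\eta(t_1)=1$ for some $t_1$. The functions $r$ and $r_-$ decrease on $(0,t_1]$, while $r$ and $r_+$ increase on $[t_1,\infty)$.

We claim that, for $t<t'$,
\begin{equation}\label{eq:cross}
\eta(t)\psi(t)\ge1\quad\Longrightarrow\quad\eta(t')\psi(t')>1.
\end{equation}
Suppose first that $t'\le t_1$. Then $\psi(t)\ge1$, so $r_-(t')\le r_-(t)\le0$. As $(e^t-1-t)/t$ is increasing, \eqref{eq:psi} gives $\psi(t')\ge\psi(t)$, and \eqref{eq:cross} follows. Suppose next that $t\ge t_1$ and that $\eta(t')\psi(t')\le1$. Then $\psi(t')\le1$, so $r_+(t)\le r_+(t')\le0$. Now \eqref{eq:psi} gives $\psi(t)\le\psi(t')$, and thus $\eta(t)\psi(t)<1$. The remaining case $t<t_1<t'$ follows by passing through $t_1$.

By \eqref{eq:zero} and \eqref{eq:cross}, there is $t_2$ such that $\eta\psi-1$ is negative on $(0,t_2)$ and positive on $(t_2,\infty)$. The factor $\varphi'(-\log k(t))$ in \eqref{eq:stein} is strictly decreasing in $t$. By \eqref{eq:zero}, we may subtract its value at $t_2$. The integrand is then negative for all $t\ne t_2$.
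\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
The density of $P=F^m$ is at most $mF'$, so $P$ inherits the moment conditions. Put $\tau_0=-1/x^*$. Since $x_*=-\infty$, the expected log-likelihood is $-\infty$ unless $0\in S_\theta$ and $\tau_0\le\tau\le0$. Let $\mathcal T=\{0\}$ in case~(A) and $\mathcal T=[\tau_0,0)$ in case~(B).

Fix $\tau\in\mathcal T$. The function $(a,b)\mapsto P\ell_{(\tau,a,b)}$ is finite, smooth and, by \eqref{eq:concave}, strictly concave. Maximizing over $b$ leaves $\log a-\log Pe^{-a(T-PT)}$ plus a constant. This tends to $-\infty$ as $a\to0$ and as $a\to\infty$. So there is a unique maximizer $(a(\tau),b(\tau))$. Call the maximum $\Lambda(\tau)$.

At this maximizer, put $Z=-\log u$. The score equations give $Pu=1$ and $P\{Z(1-u)\}=1$. For $X\sim P$, the variable $V=-m\log F(X)$ is unit exponential, and $u=k(V)$ for a function $k$ with
\[
\eta(V)=\frac{d\log u/dx}{d\log V/dx}=\frac{a}{(1+\tau X)\rho(X)}.
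\]
By assumption, $(1+\tau_0x)\rho(x)$ is strictly increasing, and $(1+\tau x)/(1+\tau_0x)$ is non-decreasing. As $V$ decreases in $X$, the function $\eta$ is strictly increasing.

Regard $\varphi(Z)=aN$ as a function of $Z=aT-b$. Then $\varphi'(Z)=x/g$ and $\varphi''(Z)=1/(ag)>0$. By \eqref{eq:scores} and Lemma~\ref{lem:sign},
\begin{equation}\label{eq:neg}
P\,\partial_\tau\ell<0\qquad\text{at }(\tau,a(\tau),b(\tau)),\quad\tau\in\mathcal T.
\end{equation}
In case~(A), only $\tau=0$ is feasible, and the proof is complete.

In case~(B), the implicit function theorem shows that $\Lambda$ is differentiable on $(\tau_0,0)$, with derivative equal to the left-hand side of \eqref{eq:neg}. As $\tau\downarrow\tau_0$, the concave functions $(a,b)\mapsto P\ell_{(\tau,a,b)}$ converge pointwise by dominated convergence. The limit has a unique maximizer, so $\Lambda(\tau)\to\Lambda(\tau_0)$. Hence $\Lambda$ is strictly decreasing on $[\tau_0,0)$.

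As $\tau\uparrow0$ with $(a,b)$ fixed, $u$ increases and the other terms of $\ell$ are dominated by a multiple of $1+|x|$. Therefore
\[
P\ell_{(0,a,b)}=\lim_{\tau\uparrow0}P\ell_{(\tau,a,b)}\le\Lambda(0-)<\Lambda(\tau_0).
\]
The unique global maximizer is thus $(\tau_0,a(\tau_0),b(\tau_0))$, and $s_\tau<0$ by \eqref{eq:neg}. At this point, $\eta=1/\{|\gamma_*|(x^*-x)\rho(x)\}$. By Lemma~\ref{lem:sign}, this equals $1$ for some $x$, so that $|\gamma_*|<1$. Condition \eqref{eq:mom} holds by assumption.
\end{proof}

\end{document}
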